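\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\pa{\partial}
\def\var{\varepsilon}
\def\one{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
\Large{Mass conservation for discrete coagulation-fragmentation equations
with diffusion: linear coefficients in every dimension}
\end{center}
\centerline{Claude. Autonomous unpublished manuscript}
\medskip

\begin{abstract}
We study the discrete coagulation-fragmentation system with diffusion in a
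bounded domain of $\R^N$, for coagulation coefficients $a_{i,j}\le A(i+j)$ and
diffusion constants $d_i$ bounded above and below. In every dimension and for
arbitrary fragmentation, we construct global mass-conserving solutions when the
initial mass density is in $L^{N/2}$ (in $L^1$ if $N=1$, in some $L^p$ with
$p>1$ if $N=2$). This range is optimal: for every other exponent there are data
with no weak solution. For bounded, rapidly decaying data and fragmentation
rates of polynomial growth, the weak solution is unique and smooth. Global
smooth solutions were known in this generality only for $N\le2$.

For data of merely finite mass, we prove that solutions obtained by truncation
conserve mass whenever the $d_i$ are bounded and $a_{i,j}\le A(i+j)(d_i+d_j)$.
The last factor cannot be omitted: if $d_i\to0$, gelation can occur even for
bounded coagulation coefficients.
\end{abstract}

\noindent{Subject Class: 35B45, 35K57, 82D60}

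\section{Introduction}

We study clusters made of identical particles, which merge in pairs, break up,
and diffuse at a rate depending on their size. They move in a bounded connected
open set $\Omega\subset\R^N$ with smooth boundary and outer normal $\nu$. The
concentrations $c_i(t,x)\ge0$ of clusters of size $i\ge1$ solve
\begin{subequations}\label{eq:cfd}
\begin{align}
\pa_t c_i-d_i\Delta c_i&=Q_i+F_i &&\text{for } t>0,\ x\in\Omega,\\
\nabla c_i\cdot\nu&=0 &&\text{for } t>0,\ x\in\pa\Omega,\\
c_i(0,x)&=c_i^0(x) &&\text{for } x\in\Omega,
\end{align}
\end{subequations}
where
\begin{align*}
Q_i=Q_i^+-Q_i^-&:=\frac12\sum_{j<i}a_{i-j,j}\,c_{i-j}\,c_j
 -\sum_{j\ge1}a_{i,j}\,c_i\,c_j,\\
F_i=F_i^+-F_i^-&:=\sum_{j>i}B_j\,\beta_{j,i}\,c_j-B_i\,c_i .
\end{align*}
Throughout, the $d_i$ are positive, the other coefficients are nonnegative, and
\begin{equation}\label{eq:hyps0}
a_{i,j}=a_{j,i},\qquad B_1=0,\qquad \sum_{i<j}i\,\beta_{j,i}=j\quad(j\ge2).
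\end{equation}
We write $\Omega_T:=[0,T]\times\Omega$, $\norm{\cdot}_p$ for the norm of
$L^p(\Omega)$, $P_t:=e^{t\Delta}$ for the Neumann heat semigroup, and
\[
\rho:=\sum_i i\,c_i,\qquad \mu:=\sum_i d_i\,i\,c_i,\qquad
\rho_0:=\sum_i i\,c_i^0 .
\]
We always assume $\rho_0\in L^1(\Omega)$. For a sequence $\{\theta_i\}$ one has
the weak formulation
\begin{equation}\label{eq:weak}
\begin{split}
\sum_i i\,\theta_i\,Q_i&=\sum_{i,j}a_{i,j}\,i\,c_i\,c_j\,(\theta_{i+j}-\theta_i),\\
\sum_i i\,\theta_i\,F_i&=-\sum_jB_j\,c_j\sum_{i<j}i\,\beta_{j,i}\,(\theta_j-\theta_i),
\end{split}
\end{equation}
provided that the gain and loss terms are absolutely summable. The choice
$\theta_i=1$ formally gives $\pa_t\rho=\Delta\mu$, and hence
\begin{equation}\label{eq:mc}
\int_\Omega\rho(t,x)\,dx=\int_\Omega\rho_0(x)\,dx\qquad(t\ge0).
\end{equation}
The failure of \eqref{eq:mc} is called gelation. In the space homogeneous case,
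Ball and Carr \cite{BC} constructed mass-conserving solutions whenever
$a_{i,j}\le A(i+j)$. Our aim is to determine how much of this remains true with
diffusion.

\begin{dfn}
A \emph{weak solution} of \eqref{eq:cfd} on $[0,T]$ is a sequence of nonnegative
functions $c_i\in\mathcal C([0,T];L^1(\Omega))$ such that
$Q_i^\pm,F_i^\pm\in L^1(\Omega_T)$ and, for $0\le t\le T$,
\[
\int_\Omega\rho(t)\le\int_\Omega\rho_0,\qquad
c_i(t)=P_{d_it}\,c_i^0+\int_0^tP_{d_i(t-s)}(Q_i+F_i)(s)\,ds .
\]
It is \emph{global} if this holds for all $T$. A \emph{truncated system} is a
system \eqref{eq:cfd}--\eqref{eq:hyps0} with the same $d_i$ in which only
finitely many $a_{i,j}$, $B_i$, $c_i^0$ are nonzero. A weak solution is a
\emph{limit of truncations} if there are solutions $c^n$ of truncated systems
with $c_i^n\to c_i$ in $L^1(\Omega_T)$ for each $i$ and $\rho^n(0)\to\rho_0$ in
$L^1(\Omega)$.
\end{dfn}

Lauren\c cot and Mischler \cite{LM} constructed global weak solutions, as limits
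of truncations, under the condition
\begin{equation}\label{eq:LM}
\lim_{j\to\infty}\frac{a_{i,j}}{j}
=\lim_{j\to\infty}\frac{B_j\,\beta_{j,i}}{j}=0\qquad\text{for each } i .
\end{equation}
Ca\~nizo, Desvillettes and Fellner \cite{CDF} proved that these solutions
conserve mass if the $d_i$ are bounded above and below, $\rho_0\in L^2(\Omega)$,
and $a_{i,j}\le(i+j)\,\vartheta(j/i)$ for $j\ge i$, with $\vartheta$ bounded and
vanishing at infinity. They expected their theorem to extend to $a_{i,j}=i+j$,
which satisfies neither this bound nor \eqref{eq:LM}. We work under

\begin{hyp}\label{hyp}
There are $A,d,D>0$ such that $a_{i,j}\le A(i+j)$ and $d\le d_i\le D$ for all
$i,j\ge1$.
\end{hyp}

Our basic estimate concerns the truncated potential
\begin{equation}\label{eq:V}
V_Sf:=\int_0^SP_\sigma f\,d\sigma,\qquad\text{for which}\quad
\Delta V_Sf=P_Sf-f .
\end{equation}

\begin{prp}\label{prp:pot}
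Let $\rho,\mu\in\mathcal C^{1,2}(\overline{\Omega_T})$ satisfy
$\pa_t\rho=\Delta\mu$, $\nabla\mu\cdot\nu=0$ and $0\le d\rho\le\mu\le D\rho$.
There is $\alpha\in(0,1)$, depending only on $\Omega,d,D$, such that for $S>0$
and $0<t\le T$,
\begin{equation}\label{eq:pot}
\norm{V_S\,\rho(t)}_\infty\le
\min\{1,S/t\}^\alpha\,(S+2Dt)\,\norm{P_{dt}\,\rho(0)}_\infty .
\end{equation}
\end{prp}

Thus the potential is small for small $S$. A small potential, used as a weight,
absorbs the whole contribution of coagulation to the superlinear moments. This
leads to our main result.

\begin{thm}\label{thm:main}
Assume Hypothesis \ref{hyp}, and let $\rho_0\in L^p(\Omega)$ with
\begin{equation}\label{eq:p}
p\ge1\ \text{ if } N=1,\qquad p>1\ \text{ if } N=2,\qquad
p\ge N/2\ \text{ if } N\ge3 .
\end{equation}
Then \eqref{eq:cfd} has a global weak solution which conserves mass. It is a
limit of truncations, and $\rho\in L^2(\Omega_T)$ for all $T>0$.
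\end{thm}

Nothing is assumed on fragmentation beyond \eqref{eq:hyps0}. The range
\eqref{eq:p} cannot be enlarged:

\begin{thm}\label{thm:non}
Let $N\ge2$, $a_{i,j}=i+j$, $d_i=1$ and $B_i=0$. Suppose that $\Omega$ contains
the ball $\{|x|<r\}$, where $0<r<1/2$, and put
\[
\omega(x):=\frac{\one_{|x|<r}}{|x|^2}\ \text{ if } N\ge3,\qquad
\omega(x):=\frac{\one_{|x|<r}}{|x|^2\log^2|x|}\ \text{ if } N=2 .
\]
There is $\Lambda>0$ such that, if $\rho_0\ge\Lambda\omega$, then \eqref{eq:cfd}
has no weak solution on any interval $[0,T]$.
\end{thm}

\begin{rem}
The function $\omega$ belongs to $L^p(\Omega)$ for every $p\ge1$ excluded by
\eqref{eq:p}. In particular, for the $L^2$ data of \cite{CDF}, the existence of
mass-conserving solutions extends to linear coefficients \emph{if and only if}
$N\le4$. The exponent $N/2$ and the profiles $\omega$ are familiar from the
equation $\pa_tu-\Delta u=u^2$; see \cite{W,BP}.
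\end{rem}

A second application of Proposition \ref{prp:pot} is global well-posedness.

\begin{thm}\label{thm:reg}
Assume Hypothesis \ref{hyp}, that $B_i\le Ci^m$ for some integer $m\ge0$, and
that $\sup_ii^k\norm{c_i^0}_\infty<\infty$ for all $k$. Then, in every dimension,
\eqref{eq:cfd} has exactly one global weak solution. It conserves mass, is
$\mathcal C^\infty$ on $(0,\infty)\times\overline\Omega$, and satisfies
$\sup_ii^k\norm{c_i}_{L^\infty(\Omega_T)}<\infty$ for all $k$ and $T$.
\end{thm}

The obstruction in Theorem \ref{thm:non} concerns existence. Once a solution has
been constructed, finite mass is enough to exclude gelation, and the diffusion
may degenerate.

\begin{thm}\label{thm:L1}
Assume that $D:=\sup_id_i<\infty$ and
\begin{equation}\label{eq:deg}
a_{i,j}\le A\,(i+j)(d_i+d_j)\qquad(i,j\ge1).
\end{equation}
Then, for any $\rho_0\in L^1(\Omega)$, every weak solution which is a limit of
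truncations conserves mass. If all $B_i$ vanish, every weak solution conserves
mass.
\end{thm}

\begin{rem}
Hypothesis \ref{hyp} implies \eqref{eq:deg}, with another constant. So the
theorem of \cite{CDF} on the solutions of \cite{LM} holds with $\vartheta$
constant and without the $L^2$ assumption. This includes its bound on a
superlinear moment, which follows from \eqref{eq:mc}. Indeed, Dini's theorem
gives $K_1<K_2<\cdots$ with $\int_\Omega\sum_{i\ge K_l}ic_i(t)\le2^{-l}$ for
$t\le l$. If $\psi_i:=1+\#\{l:K_l\le i\}$, then $\psi_i\to\infty$ and
$\int_\Omega\sum_ii\psi_ic_i$ is bounded on bounded time intervals.
\end{rem}

It is natural to ask whether the lower bound on $d_i$ in Theorem \ref{thm:main},
or the factor $d_i+d_j$ in \eqref{eq:deg}, can be dropped. Both answers are
negative.

\begin{thm}\label{thm:gel}
Let $\Omega=(0,1)$ and $B_i=0$ for all $i$.
\begin{enumerate}
\item[(i)] For $a_{i,j}=i+j$, there are a nonincreasing sequence $d_i\to0$ and
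data with $\rho_0\in L^\infty(\Omega)$ for which there is no global
mass-conserving weak solution.
\item[(ii)] There are coefficients $a_{i,j}\le1$, a sequence $d_i\to0$ and data
with $\rho_0\in\bigcap_{p<\infty}L^p(\Omega)$ for which global weak solutions
exist and all of them satisfy $\int_\Omega\rho(1)<\int_\Omega\rho_0$. There is
also such an example with $a_{i,j}\le C\log^{12}(i+j)$ and
$\rho_0\in L^\infty(\Omega)$.
\end{enumerate}
\end{thm}

\begin{rem}
In (i) we do not decide whether solutions lose mass or cease to exist, and in
(ii) the $d_i$ are not monotone. We do not treat unbounded diffusion constants.
\end{rem}

Let us compare these statements with earlier work. The closest result is due to
Bouton \cite{Bo}. For smooth, rapidly decaying data, he proved existence,
uniqueness and mass conservation of classical solutions under Hypothesis
\ref{hyp} and $B_i\le Ci^m$ when $N\le2$. For $N=3,4$ he required
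$a_{i,j}\le Cij(i+j)^{-2-\eta}$ and $B_i\le Ci^{-1-\eta}$ with $\eta>0$. Theorem
\ref{thm:reg} removes these restrictions. Smoothness in all dimensions was proved
in \cite{BDF} for sublinear coagulation when the $d_i$ converge to a positive
limit; see \cite{Br} for fragmentation. For pure coagulation in $\R^N$, Hammond
and Rezakhanlou \cite{HR} proved mass conservation when
$a_{i,j}=o((i+j)(d_i+d_j))$, and for linear coefficients when the $d_i$ are
nonincreasing and bounded below. Both results need boundedness and second moment
conditions on the data. Norris \cite{No} developed a well-posedness theory for
nonincreasing diffusion, and degenerate diffusion is treated by duality in
\cite{CDF2}.

Several ideas below have earlier sources. Weighting moments by the potential of
the mass comes from \cite{HR}, where the potential is only bounded and smallness
is supplied by the coefficients. H\"older continuity of the potential is a known
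tool for reaction-diffusion systems \cite{CGV,FMT}. It has an elementary proof in
\cite{BDD} and was applied to \eqref{eq:cfd} in \cite{Bo}. Proposition
\ref{prp:pot} is a scale-invariant form of it, which we derive from a
monotonicity formula. The way we combine these two ingredients is analogous to
Khas'minskii's lemma for Kato class potentials \cite{AS}. The size cut-off in
Section \ref{sec:L1} and the uniqueness estimate in Section \ref{sec:reg} adapt
arguments of \cite{BC}.
\medskip

Section \ref{sec:apriori} contains the proof of Proposition \ref{prp:pot} and two
companion estimates. Sections \ref{sec:main} and \ref{sec:reg} apply them to
Theorems \ref{thm:main} and \ref{thm:reg}. Theorems \ref{thm:L1}, \ref{thm:non}
and \ref{thm:gel} are proved in Sections \ref{sec:L1}, \ref{sec:non} and
\ref{sec:gel}. An Appendix collects the facts on the heat equation that we use.

\section{A priori estimates on the potential of the mass}\label{sec:apriori}

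\begin{proof}[Proof of Proposition \ref{prp:pot}]
Fix $x\in\Omega$. For $0\le r\le t$ put $b(r):=S+2Dr$ and
\[
J(r):=\int_{dr}^{b(r)}\big[P_\sigma\,\rho(t-r)\big](x)\,d\sigma .
\]
Since $P_\sigma\pa_t\rho=P_\sigma\Delta\mu=\pa_\sigma P_\sigma\mu$, we have
\[
J'(r)=P_{b(r)}(2D\rho-\mu)+P_{dr}(\mu-d\rho)\ge D\,P_{b(r)}\rho\ge0,
\]
all functions being evaluated at $(t-r,x)$. If $r\ge S$, then
$b(r)\le(1+2D)r$. The Harnack inequality \eqref{eq:harnack} with $L=(1+2D)/d$
then gives $J(r)\le H_L(1+2D)\,r\,P_{b(r)}\rho$. Hence
\[
rJ'(r)\ge\alpha J(r)\quad\text{for } S\le r\le t,\qquad
\alpha:=\frac{D}{H_L(1+2D)} .
\]
So $J$ is nondecreasing on $[0,t]$, and $r^{-\alpha}J$ is nondecreasing on
$[S,t]$ if $S<t$. It follows that $J(0)\le\min\{1,S/t\}^\alpha J(t)$. Finally,
$J(0)=V_S\rho(t)(x)$ and $J(t)\le(S+2Dt)\norm{P_{dt}\rho(0)}_\infty$.
\end{proof}

Until the end of Section \ref{sec:reg} we assume Hypothesis \ref{hyp}. Let $c^n$
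solve the truncated system with coefficients $a_{i,j}\one_{i+j\le n}$ and
$B_i\one_{i\le n}$, and with data $\one_{i\le n}P_{1/n}c_i^0$. This is a finite,
quasi-positive, mass-conserving reaction-diffusion system with quadratic
nonlinearities and smooth data. Such systems have global nonnegative classical
solutions \cite{FMT}. The pair $(\rho^n,\mu^n)$ satisfies the assumptions of
Proposition \ref{prp:pot}, and
$\norm{P_\sigma\rho^n(0)}_q\le\norm{P_\sigma\rho_0}_q$ for all $\sigma>0$ and
$1\le q\le\infty$. The next two lemmas concern $c^n$. We omit the index $n$, on
which no constant depends.

The first is a variant of the duality estimate used in \cite{CDF}.

\begin{lem}\label{lem:L2}
Let $E_S:=\int_0^S\norm{P_{\sigma/2}\rho_0}_2^2\,d\sigma$. For all $S,T>0$,
\begin{equation}\label{eq:L2}
\int_{\Omega_T}\rho\mu\le e^{2DT/S}E_S,\qquad
\int_{\Omega_T}\rho\mu\le E_S+\int_{\Omega_T}\mu\,P_S\rho .
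\end{equation}
\end{lem}

\begin{proof}
The function $E(t):=\int_\Omega\rho\,V_S\rho$ is nonnegative and $E(0)\le E_S$.
By the symmetry of $V_S$ and \eqref{eq:V},
\[
\frac12E'+\int_\Omega\rho\mu=\int_\Omega\mu\,P_S\rho ,
\]
which gives the second inequality. The quantity
$\int_\Omega\rho P_\sigma\rho=\norm{P_{\sigma/2}\rho}_2^2$ is nonincreasing in
$\sigma$, so the right hand side is at most $DE/S$. Gronwall's lemma gives the
first inequality.
\end{proof}

Applying \eqref{eq:harnack} with $L=2$ we get $S\,P_Sf\le H_2\,P_SV_Sf$ for
$f\ge0$, and thus
\begin{equation}\label{eq:PS}
\norm{P_Sf}_\infty\le\frac{H_2}{S}\norm{V_Sf}_\infty .
\end{equation}

\begin{lem}\label{lem:weight}
Let $\{\theta_i\}$ be nonnegative and nondecreasing, and suppose that for some
$\kappa>0$
\begin{equation}\label{eq:kappa}
a_{i,j}(\theta_{i+j}-\theta_i)\le\kappa\,j\,(\theta_i+\theta_j)\qquad(i,j\ge1).
\end{equation}
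Let $S(t)>0$ be a Lipschitz function with $0\le S'\le1$, and put
\[
g:=\sum_ii\,\theta_i\,c_i,\qquad \phi:=1+\frac{4\kappa}{d}\,V_{S(t)}\rho(t).
\]
Let $0<\var\le1$ and $C_0:=(2D+1)H_2$. On any time interval on which
$\phi\le1+\var$,
\begin{equation}\label{eq:weight}
\frac{d}{dt}\int_\Omega g\phi+4\kappa\int_\Omega\rho g
\le\frac{C_0\,\var}{S(t)}\int_\Omega g\phi .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:weak} and \eqref{eq:kappa},
\begin{equation}\label{eq:react}
\sum_ii\theta_iQ_i\le2\kappa\,\rho g,\qquad\sum_ii\theta_iF_i\le0 .
\end{equation}
By \eqref{eq:V}, for every $i$,
\[
(\pa_t+d_i\Delta)V_S\rho=(P_S\mu-\mu)+d_i(P_S\rho-\rho)+S'P_S\rho
\le-2d\rho+(2D+1)P_S\rho .
\]
With \eqref{eq:PS} this gives
$(\pa_t+d_i\Delta)\phi\le-8\kappa\rho+C_0\var/S$. As $\phi$ satisfies the Neumann
condition,
\[
\frac{d}{dt}\int_\Omega g\phi
\le\sum_i\int_\Omega i\theta_ic_i\,(\pa_t+d_i\Delta)\phi
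+2\kappa\int_\Omega\rho g\phi ,
\]
and \eqref{eq:weight} follows from $1\le\phi\le2$.
\end{proof}

\section{First application: existence of mass-conserving solutions}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use only two properties of $\rho_0$: for some $\gamma\in(0,1]$,
\begin{equation}\label{eq:data}
\lim_{\sigma\to0}\sigma\norm{P_\sigma\rho_0}_\infty=0,\qquad
E_S\le CS^\gamma\quad(0<S\le1).
\end{equation}
The first follows from \eqref{eq:LpLq}, together with the density of bounded
functions when $p=N/2$. The second follows from \eqref{eq:LpLq} with
$\gamma=1-N(1/p-1/2)_+$, which is positive under \eqref{eq:p}.

Fix $T>0$. By the first inequality in \eqref{eq:L2}, $\rho^n$ is bounded in
$L^2(\Omega_T)$ and
\begin{equation}\label{eq:layer}
\int_{\Omega_s}(\rho^n)^2\le Cs^\gamma\qquad(0<s\le1).
\end{equation}

\noindent{1.} \emph{The mass in large clusters is uniformly small.} Let
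$\theta_i:=i/(i+K)$ and $g_K^n:=\sum_ii\theta_ic_i^n\le\rho^n$. Then
$\theta_{i+j}-\theta_i\le j/(i+j+K)$, so
\[
a_{i,j}(\theta_{i+j}-\theta_i)\le A\,j\,\theta_{i+j}\le A\,j\,(\theta_i+\theta_j),
\]
and \eqref{eq:kappa} holds with $\kappa=A$ for every $K$. Take
$\var:=\min\{1,\gamma/(2C_0)\}$ and $S(t):=\min\{t,S_0\}$. By \eqref{eq:pot},
\[
\norm{V_{S(t)}\rho^n(t)}_\infty\le
(1+2D)\min\{1,S_0/t\}^\alpha\;t\norm{P_{dt}\rho_0}_\infty .
\]
By \eqref{eq:data}, the right hand side tends to $0$ as $S_0\to0$, uniformly on
$(0,T]$. We can therefore fix $S_0<\min\{1,T\}$, independent of $n$ and $K$, such
that $\phi\le1+\var$ on $(0,T]$.

Let $0<s<S_0$ and $\eta_K:=\int_\Omega\sum_ii\theta_ic_i^0$. For $t\le s$,
\eqref{eq:react} and \eqref{eq:layer} give
$\int_\Omega g_K^n(t)\le\eta_K+Cs^\gamma$. On $[s,T]$ we integrate
\eqref{eq:weight}, noting that
$\exp\big(C_0\var\int_s^Tdt/S(t)\big)\le Cs^{-\gamma/2}$. Altogether,
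\[
\sup_n\sup_{t\le T}\int_\Omega g_K^n(t)\le Cs^{-\gamma/2}(\eta_K+s^\gamma),
\]
with $C$ independent of $s$ and $K$. We let $K\to\infty$, so that $\eta_K\to0$,
and then $s\to0$. Since $\theta_i\ge1/2$ for $i\ge K$, we obtain
\begin{equation}\label{eq:tail}
\sup_n\sup_{t\le T}\int_\Omega\sum_{i\ge K}i\,c_i^n(t)\le
2\sup_n\sup_{t\le T}\int_\Omega g_K^n(t)\longrightarrow0
\qquad(K\to\infty).
\end{equation}

\noindent{2.} \emph{Strong convergence.} For fixed $i$ we have
$Q_i^{\pm,n}\le C_i(\rho^n)^2$ and $F_i^{-,n}\le B_i\rho^n$. These terms are
bounded in $L^1(\Omega_T)$, and so is $F_i^{+,n}$, by integration of the
equation. Hence $\{c_i^n\}_n$ is relatively compact in $L^1(\Omega_T)$. By
\eqref{eq:tail} and a diagonal argument, there is a subsequence along which, for
every $T$,
\[
e^n:=\sum_ii\,|c_i^n-c_i|\to0\quad\text{in } L^1(\Omega_T)\text{ and a.e.}
\]
In particular $\rho^n\to\rho$ and $\mu^n\to\mu$ in the same sense, and
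$\rho,\mu\in L^2(\Omega_T)$. For fixed $S\le1$, $P_S\rho^n$ is bounded in
$L^\infty(\Omega_T)$ and converges in $L^1(\Omega_T)$. The second inequality in
\eqref{eq:L2} thus yields
\[
\limsup_n\int_{\Omega_T}\rho^n\mu^n\le CS^\gamma+\int_{\Omega_T}\mu\,P_S\rho .
\]
As $S\to0$ the right hand side tends to $\int_{\Omega_T}\rho\mu$. By the lemmas
of Fatou and Scheff\'e, $\rho^n\mu^n\to\rho\mu$ in $L^1(\Omega_T)$. Therefore
$(\rho^n)^2\le\rho^n\mu^n/d$ is uniformly integrable, and $e^n\to0$ in
$L^2(\Omega_T)$.
\smallskip

\noindent{3.} \emph{Passage to the limit.} Since $a_{i,j}\le2Aij$, step 2 shows
that $Q_i^{\pm,n}\to Q_i^\pm$ and $F_i^{-,n}\to F_i^-$ in $L^1(\Omega_T)$. For
$F_i^+$ we integrate the equation for $g_K^n$ and keep the fragmentation term of
\eqref{eq:weak}. If $j\ge K\ge3i$, then $\theta_j-\theta_i\ge1/4$. So for every
$\lambda>0$,
\begin{align*}
\frac14\int_{\Omega_T}\sum_{j\ge K}B_j\beta_{j,i}\,c_j^n
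&\le\eta_K+2A\int_{\Omega_T}\rho^ng_K^n\\
&\le\eta_K+2A\lambda\int_{\Omega_T}g_K^n
 +2A\int_{\Omega_T}(\rho^n)^2\one_{\rho^n>\lambda}.
\end{align*}
By \eqref{eq:tail} and uniform integrability, the left hand side tends to $0$ as
$K\to\infty$, uniformly in $n$. Hence $F_i^{+,n}\to F_i^+$ in $L^1(\Omega_T)$.

Duhamel's formula now shows that $c_i^n\to c_i$ in
$\mathcal C([0,T];L^1(\Omega))$ and that $c_i$ solves the $i$-th equation. Each
$c^n$ conserves mass, and \eqref{eq:tail} transfers this property to $c$.
\end{proof}

\begin{rem}
In \eqref{eq:data} it is enough that
$\limsup_{\sigma\to0}\sigma\norm{P_\sigma\rho_0}_\infty$ be small in terms of
$\Omega,A,d,D,\gamma$. For $N\ge3$, data with $\rho_0=\lambda\omega$ therefore
have a global mass-conserving solution when $\lambda$ is small. In the setting of
Theorem \ref{thm:non} they have no solution when $\lambda$ is large.
\end{rem}

\section{Second application: regularity and uniqueness}\label{sec:reg}

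\begin{proof}[Proof of Theorem \ref{thm:reg}]
In steps 1 and 2 we estimate $c^n$ on $[0,T]$, uniformly in $n$, and omit the
index.
\smallskip

\noindent{1.} \emph{Integral bounds.} As $\rho_0$ is bounded, \eqref{eq:pot} and
\eqref{eq:PS} give
\begin{equation}\label{eq:morrey}
\norm{V_S\rho(t)}_\infty\le CS^\alpha,\qquad
\norm{P_S\rho(t)}_\infty\le CS^{\alpha-1}\qquad(t\le T,\ S\le DT).
\end{equation}
For an integer $k\ge1$, the sequence $\theta_i=i^{k-1}$ satisfies
\eqref{eq:kappa} with $\kappa=k2^kA$. Lemma \ref{lem:weight} with $\var=1$ and a
small constant $S$ shows that $M_k:=\sum_ii^kc_i$ satisfies
\begin{equation}\label{eq:Mk}
\int_{\Omega_T}(1+\rho)\,M_k\le C_k .
\end{equation}

\noindent{2.} \emph{Pointwise bounds.} Fix $k\ge1$ and put
\[
X:=\max_ii^k\norm{c_i}_{L^\infty(\Omega_T)}<\infty,\qquad
Y(t,x):=\max_jj^{k+m+2}c_j(t,x).
\]
We have $Q_i^+\le Ai\sum_{j\le i/2}c_jc_{i-j}$, so $i^kQ_i^+\le C\rho Y$. Since
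$i\beta_{j,i}\le j$, we also have $i^kF_i^+\le C\sum_jj^{k+m}c_j\le CY$. Hence
\[
(\pa_t-d_i\Delta)(i^kc_i)\le C(1+\rho)Y .
\]
Choose an integer $q\ge2$ with $\delta:=N/(2(q-1))<\alpha$, and let
$q'=q/(q-1)$. Let $p_t$ be the kernel of $P_t$. Duhamel's formula and H\"older's
inequality give
\[
i^kc_i(t,x)\le C+C\Big(\int_0^t\!\!\int_\Omega
p_{d_i(t-s)}(x,y)^{q'}(1+\rho)\,dy\,ds\Big)^{1/q'}
\Big(\int_{\Omega_T}(1+\rho)Y^q\Big)^{1/q}.
\]
By \eqref{eq:gauss}, $p_\sigma^{q'}\le C\sigma^{-\delta}p_\sigma$ for
$\sigma\le DT$. By \eqref{eq:morrey}, the first integral is then at most
$C\int_0^Ts^{\alpha-1-\delta}ds<\infty$, uniformly in $i$. For the second we use
$Y^q\le X^{q-1}M_{k+q(m+2)}$ and \eqref{eq:Mk}. We obtain $X\le C+CX^{1-1/q}$, so
$X$ is bounded independently of $n$.

These bounds pass to the solution $c$ of Theorem \ref{thm:main}. For each $k$,
the functions $i^k(Q_i+F_i)$ are then bounded uniformly in $i$. So the $i^kc_i$
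are H\"older continuous on $[\tau,T]\times\overline\Omega$, uniformly in $i$, for
every $\tau>0$. If for each $k$ the $i^kc_i$ are bounded in a given parabolic
H\"older space, then so are the $i^k(Q_i+F_i)$. Smoothness for $t>0$ follows by
iterating Schauder's estimates.
\smallskip

\noindent{3.} \emph{Uniqueness.} Let $\tilde c$ be any weak solution with the
same data. Put $e_i:=c_i-\tilde c_i$, with positive and negative parts $e_i^\pm$,
and $s_i:=\one_{e_i>0}$. We have
\[
c_ic_j-\tilde c_i\tilde c_j\le e_i^+c_j+c_ie_j^+,\qquad
s_i(c_ic_j-\tilde c_i\tilde c_j)=s_i(e_ic_j+\tilde c_ie_j)\ge e_i^+c_j-c_ie_j^- .
\]
We use the first inequality for the gain terms and the second for the loss terms:
\begin{align*}
\sum_{i\le K}is_i\big(Q_i[c]-Q_i[\tilde c]\big)
&\le\sum_{i+j\le K}(i+j)a_{i,j}e_i^+c_j
 -\sum_{i\le K}\sum_ji\,a_{i,j}(e_i^+c_j-c_ie_j^-)\\
&\le\sum_{i,j}a_{i,j}\,j\,c_j\,|e_i|\le2A\,M_2\sum_ii|e_i| ,
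\end{align*}
where $M_2$ is the second moment of $c$, which is bounded. By \eqref{eq:hyps0}
and $e_j^+\le c_j$,
\[
\sum_{i\le K}is_i\big(F_i[c]-F_i[\tilde c]\big)
\le\sum_jjB_je_j^+-\sum_{j\le K}jB_je_j^+\le\sum_{j>K}jB_jc_j ,
\]
and this tends to $0$ uniformly as $K\to\infty$. Kato's inequality
\eqref{eq:kato} now gives
\[
\int_\Omega\sum_iie_i^+(t)\le C\int_0^t\!\!\int_\Omega\sum_ii|e_i| .
\]
Finally $\int_\Omega\tilde\rho(t)\le\int_\Omega\rho_0=\int_\Omega\rho(t)$, so
$\int_\Omega\sum_ii|e_i|\le2\int_\Omega\sum_iie_i^+$. Gronwall's lemma yields
$\tilde c=c$.
\end{proof}

\section{Mass conservation for data of finite mass}\label{sec:L1}

When $\rho_0$ is only integrable, $\rho\mu$ need not be integrable. We therefore
localise to the region where the potential is bounded.

\begin{proof}[Proof of Theorem \ref{thm:L1}]
Fix $T$ in the interval of existence. Put $f_i^n:=ic_i^n$ if $c$ is a limit of
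truncations $c^n$, and $f_i^n:=ic_i\one_{i\le n}$ if there is no fragmentation.
In both cases only finitely many $f_i^n$ are nonzero for each $n$,
$f_i^n\to ic_i$ in $L^1(\Omega_T)$, and by \eqref{eq:weak}
\[
(\pa_t-d_i\Delta)f_i^n=Z_i^n\in L^1(\Omega_T),\qquad\sum_iZ_i^n\le0 .
\]
Let $\rho^n:=\sum_if_i^n$ and $\mu^n:=\sum_id_if_i^n$; then
$\rho^n(0)\to\rho_0$ in $L^1(\Omega)$. The Neumann resolvent
$R:=(1-\Delta)^{-1}$ preserves positivity, and $\Delta R=R-1$. Hence
$v^n:=e^{-2Dt}RP_{1/n}\rho^n$ satisfies, for every $i$,
\[
(\pa_t+d_i\Delta)v^n\le-e^{-2DT}P_{1/n}\mu^n .
\]
For $L>0$ let $\Phi(v):=(1-v/L)_+^3$. This function is convex and $\mathcal C^2$,
and $-\Phi'\ge\Phi/L$ on $[0,\infty)$. So $\phi^n:=\Phi(v^n)\in[0,1]$ satisfies
\begin{equation}\label{eq:sub}
(\pa_t+d_i\Delta)\phi^n\ge L^{-1}e^{-2DT}\phi^nP_{1/n}\mu^n\ge0 .
\end{equation}
Thanks to the smoothing by $P_{1/n}$, $\phi^n$ is an admissible test function in
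\eqref{eq:test}. We test the equation for $f_i^n$ with $1-\phi^n$ and sum over
$i$:
\[
\int_{\Omega_T}\phi^n\rho^nP_{1/n}\mu^n\le Le^{2DT}\int_\Omega\rho^n(0).
\]
Along a subsequence, $\phi^n$ converges weak-$*$ in $L^\infty(\Omega_T)$ to some
$\phi\ge0$, and both $f_i^n$ and $P_{1/n}f_i^n$ converge a.e.\ to $ic_i$. Then
$\liminf_n\rho^nP_{1/n}\mu^n\ge\rho\mu$ a.e. For each $\lambda>0$ it follows that
$\min\{\rho^nP_{1/n}\mu^n,\rho\mu,\lambda\}\to\min\{\rho\mu,\lambda\}$ in
$L^1(\Omega_T)$. Letting $n\to\infty$ and then $\lambda\to\infty$, we find
\begin{equation}\label{eq:loc}
\phi\,\rho\mu\in L^1(\Omega_T).
\end{equation}

Now take $\theta_i:=(1-i/K)_+$ in \eqref{eq:weak}, for the solution $c$. Then
$\sum_ii\theta_iF_i\ge0$, and
\[
G_K:=-\sum_ii\theta_iQ_i
=\sum_{i<K}\sum_ja_{i,j}\,i\,c_ic_j(\theta_i-\theta_{i+j})\in L^1(\Omega_T).
\]
We have $0\le\theta_i-\theta_{i+j}\le\min\{1,j/K\}$, so
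$(i+j)(\theta_i-\theta_{i+j})\le2j$ for $i<K$. By \eqref{eq:deg}, the terms of
$G_K$ are dominated by $2A(d_i+d_j)\,ic_i\,jc_j$, whose sum is $4A\rho\mu$. Each
term tends to $0$ as $K\to\infty$. By \eqref{eq:loc} and dominated convergence,
$\int_{\Omega_T}\phi\,G_K\to0$.

We test the equation for $i\theta_ic_i$ with $\phi^n$, sum over $i$ and use
\eqref{eq:sub}:
\[
\int_\Omega\rho(T)\ge\int_\Omega\phi^n(0)\sum_ii\theta_ic_i^0
-\int_{\Omega_T}\phi^nG_K .
\]
Letting $n\to\infty$ and then $K\to\infty$ gives
$\int_\Omega\rho(T)\ge\int_\Omega\rho_0\,(1-R\rho_0/L)_+^3$. As $R\rho_0$ is
finite a.e., the right hand side tends to $\int_\Omega\rho_0$ when $L\to\infty$.
\end{proof}

\section{Non-existence below the critical exponent}\label{sec:non}

\begin{proof}[Proof of Theorem \ref{thm:non}]
For $0<t<r^2$ let $v(t):=1/t$ if $N\ge3$ and $v(t):=1/(t|\log t|)$ if $N=2$, and
put
\[
W(t):=\int_0^tv(s)^2\,P_{t-s}\one_{|x|<\sqrt s}\;ds .
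\]
The source $v^2\one_{|x|<\sqrt t}$ is integrable, so $\norm{W(t)}_1\to0$ as
$t\to0$. By \eqref{eq:gauss}, $P_{t-s}\one_{|x|<\sqrt s}\le C(s/t)^{N/2}$ for all
$s<t$. The reverse inequality holds, with another constant, when $s<t/2$ and
$|x|<\sqrt t$. Moreover $t^{-N/2}\int_0^tv(s)^2s^{N/2}ds$ is a constant multiple
of $v(t)$, and so is $t^{-N/2}\int_{|y|<\sqrt t}\omega$. As $v(t/2)$ and $v(t)$
are comparable, there is $C_1\ge1$ such that
\[
C_1^{-1}v\le W\le C_1v,\qquad P_t\omega\ge C_1^{-1}v
\qquad\text{for } |x|<\sqrt t<r .
\]
We take $\Lambda:=4C_1^3$.

Suppose that there is a weak solution on $[0,T]$. We may assume $T<r^2$, and we
put $\mathcal R:=\{(t,x):0<t<T,\ |x|<\sqrt t\}$. Since $\sum_{i\le K}iQ_i\le0$,
we have $\rho(t)\le P_t\rho_0$. By Theorem \ref{thm:L1} the two sides have the
same integral, so they are equal. Thus $\rho$ is bounded away from $t=0$, and
$\rho\ge4C_1^2v$ on $\mathcal R$.

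For $0<z<1$ let $g:=\sum_ii(1-z^i)c_i$. The series $\sum_iiz^iQ_i^\pm$ converge
uniformly away from $t=0$. So by \eqref{eq:weak}, for $t>0$,
\begin{equation}\label{eq:kpp}
(\pa_t-\Delta)g=-\sum_iiz^iQ_i=\sum_{i,j}(i+j)\,i\,c_ic_j\,z^i(1-z^j)
\ge g\,(\rho-g)\ge0 .
\end{equation}
Let $\lambda$ be the essential infimum of $g/v$ on $\mathcal R$. It is positive
because $g\ge(1-z)\rho$. We claim that $\lambda\ge1$.

If not, the function $h:=2C_1\lambda W$ satisfies $2\lambda v\le h\le2C_1^2v$ on
$\mathcal R$. At points of $\mathcal R$ where $g<h$ we then have
$\rho-g\ge2C_1^2v$, and so
\[
g\,(\rho-g)\ge2C_1\lambda v^2=(\pa_t-\Delta)h .
\]
Outside $\mathcal R$ we have $(\pa_t-\Delta)h=0$. By \eqref{eq:kpp},
$(\pa_t-\Delta)(h-g)\le0$ wherever $h>g$, and \eqref{eq:kato} gives
\[
\int_\Omega(h-g)_+(t)\le\int_\Omega h(s)\qquad(0<s<t\le T).
\]
Letting $s\to0$, we get $g\ge h\ge2\lambda v$ on $\mathcal R$. This contradicts
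the definition of $\lambda$.

Therefore $g\ge v$ on $\mathcal R$ for every $z<1$. This is impossible, since
$g\to0$ a.e.\ as $z\to1$.
\end{proof}

\section{Failure of mass conservation for degenerate diffusion}\label{sec:gel}

In this section $\Omega=(0,1)$ and $B_i=0$. In both examples, almost immobile
clusters capture mobile ones and confine the mass to smaller and smaller sets,
where it coagulates faster and faster.

\begin{proof}[Proof of Theorem \ref{thm:gel} (i)]
We extend functions to $\R$ evenly and with period $2$, so that $P_t$ is
convolution with a Gaussian. Let $T:=300$. We shall choose inductively integers
$1=n_0<n_1<\cdots$ and $q_k\ge1$ (with $q_0=1$), and numbers $\delta_0=1$,
$0<\delta_k\le\delta_{k-1}/2$. Set
\[
I_k:=\{x:\operatorname{dist}(q_kx,\Z)\le2^{-k-1}\},\qquad
I_k':=\{x:\operatorname{dist}(q_kx,\Z)\le2^{-k}\}.
\]
Let $d_i:=\delta_k$ for $n_k\le i<n_{k+1}$. Let
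$n_kc_{n_k}^0:=2^{-k}\one_{I_k}$, and let the other $c_i^0$ vanish. Then
$1\le\rho_0\le2$.

Suppose that $c$ is a mass-conserving weak solution on $[0,T]$. Define
\begin{gather*}
s_k:=\sum_{i<n_k}ic_i,\qquad r_k:=s_{k+1}-s_k,\qquad g_k:=\rho-s_k,\\
\Gamma_k:=\sum_{i<n_k\le i+j}(i+j)\,i\,c_ic_j,\qquad
O_k:=\sum_{i,j<n_k\le i+j}(i+j)\,i\,c_ic_j .
\end{gather*}
By \eqref{eq:weak}, $\Gamma_k=-\sum_{i<n_k}iQ_i$. The terms of $\Gamma_k$ with
$i+j\ge n_{k+1}$ also occur in $\Gamma_{k+1}$, so
\begin{equation}\label{eq:rk}
(\pa_t-\delta_k\pa_{xx})r_k=\Gamma_k-\Gamma_{k+1}\le2s_kr_k+O_k .
\end{equation}
We have $\int_{\Omega_T}\Gamma_k=\int_\Omega(s_k(0)-s_k(T))\le2$, and this tends
to $0$ as $k\to\infty$ because mass is conserved. We may therefore sum the
equations for $r_k,r_{k+1},\dots$ and obtain, in the weak sense,
\begin{equation}\label{eq:gk}
\pa_tg_k-\pa_{xx}\mu_k=\Gamma_k\ge s_kg_k,\qquad
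0\le\mu_k:=\sum_{l\ge k}\delta_lr_l\le\delta_kg_k .
\end{equation}

\noindent{1.} \emph{Bounds on the small clusters.} Let $k\ge1$, and let
$[\cdot]$ denote the $\mathcal C^{1/2}$ seminorm in $x$. There is $C_k\ge1$,
depending only on the $n_l,\delta_l$ with $l<k$, such that
\begin{equation}\label{eq:small}
s_k\le C_k,\qquad\int_0^T[s_k]\,dt\le C_k,\qquad
\int_{\Omega_T}O_k\le\frac{C_k}{n_k}.
\end{equation}
For the first bound we argue as in \cite{HR}. The kernel of
$\delta^{1/2}P_{\delta t}$ increases with $\delta$. In Duhamel's formula for
$\sum_{l<k}\delta_l^{1/2}r_l$, every $\Gamma_l$ thus contributes a nonpositive
term, and this sum is at most $2$. The second bound follows from Duhamel's
formula, $\int_{\Omega_T}\Gamma_l\le2$ and $[P_tf]\le Ct^{-3/4}\norm{f}_1$. For
the third, \eqref{eq:weak} with $\theta_i=i\one_{i<n_k}$ gives
\[
\sum_{i<n_k}i^2Q_i\le2s_k\sum_{i<n_k}i^2c_i-n_kO_k .
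\]
We integrate over $\Omega$ and apply Gronwall's lemma, using
$\sum_{i<n_k}i^2c_i^0\le2n_{k-1}$.
\smallskip

\noindent{2.} \emph{Choice of the parameters of index $k$.} Let $\eta\ge0$ be a
smooth even function of integral $1$, supported in $(-C_k^{-2},C_k^{-2})$. Choose
$q_k$ so large that $\eta*\one_{I_k}\ge2^{-k-1}$. Let $\zeta$ be smooth, even and
$1$-periodic, with $0\le\zeta\le1$, $\zeta=0$ on $I_k$ and $\zeta=1$ outside
$I_k'$. Then choose $\delta_k$ so small and $n_k$ so large that
\begin{equation}\label{eq:choice}
4T\delta_k\sup|\eta''|\le4^{-k-1},\qquad
Te^{2C_kT}\Big(2T\delta_k\sup|\zeta''|+\frac{C_k}{n_k}\Big)\le2^{-k}.
\end{equation}
None of these choices depends on the solution.
\smallskip

\noindent{3.} \emph{Conclusion.} By \eqref{eq:gk}, the function $G:=\eta*g_k$
satisfies
\[
\pa_tG\ge\big(s_k-C_k^{-1}[s_k]\big)_+\,G-4\delta_k\sup|\eta''|,\qquad
G(0)\ge\tfrac12\,4^{-k}.
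\]
Hence $G\ge4^{-k-1}$ on $[0,T]$. Dividing by $G$ and integrating, we get
$\int_0^Ts_k\,dt\le2+\log(G(T)/G(0))$. Since $\int_\Omega G(T)\le2$,
\[
\int_\Omega\exp\Big(\int_0^Ts_k\,dt\Big)dx\le e^2\,4^{k+1}.
\]
For $k\ge0$ let $y_k:=\int_0^Tr_k\,dt\le\int_0^Ts_{k+1}\,dt$. From
$y\le k\log8+8^{-k}e^y$ and $|I_k'\cap\Omega|\le2^{1-k}$ we obtain
\[
\int_{I_k'\cap\Omega}y_k\le(2k\log8+16e^2)\,2^{-k}.
\]
On the other hand, we test \eqref{eq:rk} with $\zeta$ and use $\zeta r_k(0)=0$,
\eqref{eq:small} and \eqref{eq:choice}. Gronwall's lemma gives
$\int_{\Omega\setminus I_k'}y_k\le2^{-k}$; for $k=0$ this set is empty. Therefore
\[
T\le T\int_\Omega\rho_0=\sum_{k\ge0}\int_\Omega y_k\le4\log8+32e^2+2<300,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gel} (ii)]
Let $b\in\{-4,8\}$, and let $k\ge k_0$ with $k_0$ large. Define
\[
n_{k_0}:=2^{k_0},\quad m_k:=n_k+3k,\quad n_{k+1}:=2m_k,\quad
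\ell_k:=k^b2^{-k},\quad L_k:=k^2\ell_k .
\]
The sizes $3k$, $n_k$, $m_k$ are all distinct, since $n_k$ and $m_k$ are not
multiples of $3$. Up to symmetry, the only nonzero coefficients and data are
\[
a_{n_k,3k}:=k^b,\quad a_{m_k,m_k}:=k^{b+4},\quad
c_{3k}^0:=k^{5-b}\one_{(0,2\ell_k)},\quad
c_{n_{k_0}}^0:=2^{-k_0}\ell_{k_0}^{-1}\one_{(0,\ell_{k_0})}.
\]
If $b=-4$, then $a_{i,j}\le1$ and $\rho_0\le C(1+|\log x|)^{11}$. If $b=8$, then
$a_{i,j}\le C\log^{12}(i+j)$ and $\rho_0$ is bounded. Put $d_{n_k}:=L_k^2$,
$d_{m_k}=d_{3k}:=\var_k$, and $d_i:=1/i$ for all other sizes. Here
$\var_k\in(0,1/k)$ is so small that $Z_k:=k^5P_{\var_kt}\one_{(0,2\ell_k)}$
satisfies, for $t\le1$,
\[
Z_k\ge k^5/2\ \text{ on }(0,\ell_k),\qquad
Z_k\le\ell_kk^{-3}\ \text{ on }(3\ell_k,1).
\]
Condition \eqref{eq:LM} holds, so global weak solutions exist by \cite{LM}.

Consider any of them on $[0,1]$. Only the sizes $3k$, $n_k$, $m_k$ are present.
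Put $u_k:=2^kc_{n_k}$, $v_k:=2^kc_{m_k}$, $z_k:=k^bc_{3k}$,
$\Gamma_k:=k^4\ell_kv_k^2$ and $\Gamma_{k_0-1}:=0$. The system becomes
\begin{align*}
(\pa_t-L_k^2\pa_{xx})u_k&=\Gamma_{k-1}-z_ku_k,\\
(\pa_t-\var_k\pa_{xx})v_k&=z_ku_k-\Gamma_k,\\
(\pa_t-\var_k\pa_{xx})z_k&=-\ell_kz_ku_k .
\end{align*}

\noindent{1.} \emph{Basic bounds.} For every $K\ge k_0$,
\begin{equation}\label{eq:bal}
\sum_{k\le K}\int_\Omega(u_k+v_k)(t)+\int_{\Omega_t}\Gamma_K=1 .
\end{equation}
We also have $\ell_kv_k+z_k\le Z_k$. So $v_k$, $z_k$ and then $u_k$ are bounded,
and the equations hold in the strong sense. Using \eqref{eq:bal} and the
Cauchy--Schwarz inequality on $(0,3\ell_k)$, we get
\begin{equation}\label{eq:vk}
v_k\le k^{-3}\ \text{ and }\ \Gamma_k\le k^{-2}\ \text{ on }(3\ell_k,1),\qquad
\int_{\Omega_1}v_k\le\sqrt3\,k^{-2}+k^{-3}\le2k^{-2}.
\end{equation}
Duhamel's formula, \eqref{eq:LpLq} and \eqref{eq:bal} give
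$\int_0^1\norm{u_k}_\infty dt\le C/L_k$ with an absolute constant $C$. For $k_0$
large it follows that
\begin{equation}\label{eq:zk}
z_k\ge e^{-C/k^2}Z_k\ge2k^4\quad\text{on }(0,\ell_k).
\end{equation}

\noindent{2.} \emph{A growing functional.} Let $\xi_k(x):=x$ for $x\ge\ell_k$ and
$\xi_k(x):=(x^2+\ell_k^2)/(2\ell_k)$ for $x\le\ell_k$. The function
$\chi_k:=e^{-\xi_k/L_k}\le1$ is $\mathcal C^{1,1}$, and
\[
\chi_k'(0)=0,\qquad\chi_k'(1)<0,\qquad
L_k^2\chi_k''\ge\chi_k-2k^2\one_{(0,\ell_k)} .
\]
By \eqref{eq:zk}, $(1+k^{-2}-\chi_k)z_k\ge2k^2\one_{(0,\ell_k)}$. Integrating by
parts, we obtain
\begin{equation}\label{eq:stage}
\frac{d}{dt}\int_\Omega\big(\chi_ku_k+(1+k^{-2})v_k\big)\ge
\int_\Omega\big(\chi_ku_k+\chi_k\Gamma_{k-1}-(1+k^{-2})\Gamma_k\big).
\end{equation}
Define $\lambda_{k_0}:=1$ and
$\lambda_{k+1}:=\lambda_k(1+k^{-2})e^{3\ell_k/L_{k+1}}$. Since
$\ell_k/L_{k+1}=O(k^{-2})$, all $\lambda_k$ are at most $2$ when $k_0$ is large.
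By \eqref{eq:bal},
\[
\mathcal L_K:=\sum_{k\le K}\lambda_k\int_\Omega
\big(\chi_ku_k+(1+k^{-2})v_k\big)\le2 ,
\]
and $\mathcal L_K(0)\ge e^{-1/k_0^2}$. The function
$\lambda_{k+1}\chi_{k+1}-\lambda_k(1+k^{-2})$ is nonnegative on $(0,3\ell_k)$ and
at least $-2$ elsewhere. So \eqref{eq:stage} and \eqref{eq:vk} give
\[
\mathcal L_K'\ge\mathcal L_K
-2\sum_{k\le K}\Big(\int_\Omega v_k+k^{-2}\Big)-2\int_\Omega\Gamma_K .
\]
We multiply by $e^{-t}$ and integrate over $[0,1]$:
\[
\frac2e\ge e^{-1/k_0^2}-6\sum_{k\ge k_0}k^{-2}-2\int_{\Omega_1}\Gamma_K .
\]
As $1-2/e>1/4$, for $k_0$ large we have $\int_{\Omega_1}\Gamma_K\ge1/10$ for all
$K$. Between times $0$ and $1$, the mass carried by the sizes $3k,n_k,m_k$ with
$k\le K$ decreases by $m_K2^{-K}\int_{\Omega_1}\Gamma_K\ge1/10$. Letting
$K\to\infty$, we conclude that $\int_\Omega\rho(1)\le\int_\Omega\rho_0-1/10$.
\end{proof}

\section{Appendix: The Neumann heat equation}

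The kernel $p_t$ of $P_t$ satisfies two-sided Gaussian bounds; see \cite{Da} for
the upper bound and \cite{CK} for the lower one. There is $C_\Omega\ge2$ such
that, for $t>0$, $x,y\in\Omega$ and $\bar t:=\min\{t,1\}$,
\begin{equation}\label{eq:gauss}
C_\Omega^{-1}\,\bar t^{\,-N/2}e^{-C_\Omega|x-y|^2/t}\le p_t(x,y)\le
C_\Omega\,\bar t^{\,-N/2}e^{-|x-y|^2/(C_\Omega t)} .
\end{equation}
In particular,
\begin{equation}\label{eq:LpLq}
\norm{P_tf}_q\le C\,\bar t^{\,-\frac N2(\frac1p-\frac1q)}\norm{f}_p
\qquad(1\le p\le q\le\infty).
\end{equation}

\begin{lem}
For every $L>1$ there is $H_L\ge1$ such that
\begin{equation}\label{eq:harnack}
P_\sigma f\le H_L\,P_{\sigma'}f\qquad
\text{for } f\ge0\text{ and }0<\sigma\le\sigma'\le L\sigma .
\end{equation}
\end{lem}

\begin{proof}
We may assume $L\ge C_\Omega^2$. Then \eqref{eq:gauss} gives
$p_\tau\le H_L\,p_{L\tau}$ for all $\tau>0$, with $H_L=C_\Omega^2L^{N/2}$. We
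apply this to $P_{\sigma-\tau}f$, with $\tau=(\sigma'-\sigma)/(L-1)\le\sigma$.
\end{proof}

Finally, let $\delta>0$, $u_0\in L^1(\Omega)$, $f\in L^1(\Omega_T)$ and
$u(t):=P_{\delta t}u_0+\int_0^tP_{\delta(t-s)}f(s)\,ds$. The map
$(u_0,f)\mapsto u$ is compact from $L^1(\Omega)\times L^1(\Omega_T)$ to
$L^1(\Omega_T)$; see \cite{Pi}. If
$\phi\in\mathcal C([0,T];\mathcal C^2(\overline\Omega))\cap
W^{1,1}(0,T;\mathcal C(\overline\Omega))$ satisfies the Neumann condition, then
\begin{equation}\label{eq:test}
\int_\Omega u(T)\phi(T)-\int_\Omega u_0\,\phi(0)
=\int_{\Omega_T}\big(u\,(\pa_t+\delta\Delta)\phi+f\phi\big).
\end{equation}
Kato's inequality states that
\begin{equation}\label{eq:kato}
\int_\Omega u_+(t)\le\int_\Omega u_+(s)+\int_s^t\!\!\int_\Omega f\,\one_{u>0}
\qquad(0\le s\le t\le T).
\end{equation}
Both follow by approximating $u_0$ and $f$ by smooth functions. For
\eqref{eq:kato} one first treats smooth convex functions $\Phi(u)$ with $\Phi'$
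bounded, and then lets $\Phi'$ increase to $\one_{(0,\infty)}$.

\end{document}
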